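\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lam}{\lambda}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scri}{\mathscr I^+}
\DeclareMathOperator{\arcosh}{arcosh}

\title[Sharp obstructions to global visibility]{Sharp obstructions to global visibility of singularities in asymptotically flat spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma$ be a null generator leaving a compact spacelike surface near a singular boundary set $S$ of an $(N+1)$-dimensional asymptotically flat spacetime. Put $m:=N-1$ and $f:=\|\sigma\|^2+\Ric(k,k)\ge0$. Kanabar, Solanki and Joshi proposed that $S$ is hidden from $\scri$ if $\int\sqrt{f/m}\,\dd\lam>\pi$ on some interval of every generator. We determine exactly which values of such integrals obstruct visibility. Given affine parameters $0<\lam_0<\dots<\lam_n$ and fluxes $L_i=\int_{\lam_{i-1}}^{\lam_i}\sqrt{f/m}\,\dd\lam$, the generator can escape only if
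$$
Q(x)=\frac{x_0^2}{\lam_0}+\sum_{i=1}^n\frac{x_{i-1}^2+x_i^2-2x_{i-1}x_i\cosh L_i}{\lam_i-\lam_{i-1}}
$$
is positive definite. On a single interval $[c,d]$ the threshold is $\arcosh\sqrt{d/c}$. This improves on $\pi$ for $d/c<\cosh^2\pi$, and for larger ratios the constant $\pi$ is insufficient. Together the tests detect every focal point of an initially expanding generator. Each test is optimal: whenever $Q$ is positive definite, the fluxes occur on the light cone of a globally visible null dust singularity, in every dimension. We also give versions without the energy condition and without causal simplicity. As an application, we show that the tests remain optimal for naked singularities of the spherically symmetric Einstein-massless scalar field system.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The singularity theorems \cite{HE} predict incomplete geodesics in gravitational collapse, but leave open whether light from near the singularity reaches distant observers. Curvature and shear focus light, so enough of either along the outgoing rays should keep a singularity from being seen at future null infinity $\scri$. In this paper we determine how much is enough. The existence of the singularity is assumed, and the question of genericity, which belongs to cosmic censorship, is not addressed.

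We follow the formulation of Kanabar, Solanki and Joshi \cite{KSJ}. Focusing criteria based on integrals that are linear in the curvature go back to Tipler \cite{Tipler} and Borde \cite{Borde}, and were developed further by Fewster and Galloway \cite{FG} and, through the index form, by Fewster and Kontou \cite{FK}. The criterion of \cite{KSJ} uses the integral of a square root instead. That quantity does not depend on the affine parametrization, and for a spherical scalar field it is a multiple of the total variation of the field. Herderschee and Wall \cite{HW} bounded such variations by the logarithm of a ratio of expansions. The same integral enters lower bounds on the number of bound states of monotone potentials \cite{BC}.

\subsection{Setup and main idea}
Let $\gamma$ be an affinely parametrized null geodesic with tangent $k$, normal to a spacelike surface of dimension $m=N-1$. If $u^m$ is the area element of the normal congruence, $\theta$ its expansion and $\sigma$ its shear, the Raychaudhuri equation becomes
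\begin{equation}\label{eq:ode}
u''+qu=0,\qquad q=\frac fm,\qquad f:=\|\sigma\|^2+\Ric(k,k),\qquad \theta=m\frac{u'}u .
\end{equation}
We call $\int_c^d\sqrt q\,\dd\lam$ the \emph{flux} over $[c,d]$. The main result of \cite[Theorem 6.7]{KSJ} states that a singularity is not globally visible if every generator that could escape has flux greater than $\pi$ over some interval. It rests on the claim \cite[Theorem 4.7]{KSJ} that such a flux forces a zero of $u$. That claim is incorrect: the Euler equation, with $q=1/(4\lam^2)$, has infinite flux and the positive solution $u=\sqrt\lam$.\footnote{The barrier criterion \cite[Theorem 3.3]{KSJ} also fails, because a concave function lies below its tangent line. A counterexample is $q=1$, $u=\cos\lam-\frac1{100}\sin\lam$ on $[0,3/2]$.}

The right threshold depends on where the flux is located. To find it we factor the integrand of the index form. If $\Phi'=\sqrt q$, then
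$$
\xi'^2-q\xi^2=(\xi e^{\Phi})'\,(\xi e^{-\Phi})' .
$$
When $\xi e^\Phi$ is piecewise affine, the integral of the right side depends on $q$ only through finitely many fluxes. This gives the form $Q$ of the abstract. We show that no other use of these fluxes can do better.

\subsection{The optimal obstruction}
Theorem \ref{thm:main} states that a singularity is not globally visible if $Q$ fails to be positive definite for some partition of each generator that could escape. With $\lam$ measured from the surface, the simplest instance is
\begin{equation}\label{eq:one}
\int_c^d\sqrt{\frac fm}\,\dd\lam\ \ge\ \arcosh\sqrt{\frac dc}.
\end{equation}
The right side is below $\pi$ for $d/c<\cosh^2\pi\approx134$, and tends to $0$ as $d/c\to1$. Finer partitions give further tests, which together are equivalent to the existence of a focal point on a complete, initially expanding generator (Corollary \ref{cor:iff}). The underlying identity also implies the bound of \cite{HW} (Remark \ref{rem:HW}). One version of the theorem involves only rays issuing from the boundary of spacetime and needs no causal simplicity. Another needs no energy condition.

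\subsection{Two classes of visible singularities below the threshold}
Suppose that $Q$ is positive definite. Theorem \ref{thm:dust} gives, in every dimension, a globally visible curvature singularity whose light cone has exactly the given fluxes. These examples also show that no constant can replace $\pi$ in the criterion of \cite{KSJ}. For the scalar field model, Theorem \ref{thm:scalar} places a naked singularity of Christodoulou \cite{Ch94} at the vertex of an untrapped cone carrying a pulse of any size. Hence the thresholds cannot be lowered in that model either.

\section{Geometric framework and flux data}

Let $(M,g)$ be a smooth spacetime of dimension $N+1$, with $m=N-1\ge2$. Let $\gamma:[a,b)\to M$ be a future-directed null geodesic, normal at $\gamma(a)$ to a spacelike submanifold of codimension $2$. Let $D$ be the Jacobi map of the normal congruence, and put $u:=|\det D|^{1/m}$. The first zero of $u$ is the first focal point. Before it, \eqref{eq:ode} holds \cite[Section 2]{KSJ}, and
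\begin{equation}\label{eq:ric}
w:=\frac{u'}u=\frac\theta m\qquad\text{satisfies}\qquad w'=-w^2-q .
\end{equation}
The null energy condition (NEC) gives $q\ge0$. Except in Section \ref{sec:nonec}, $q$ is assumed continuous and nonnegative.

\begin{definition}[Admissible parameter]
The affine parameter on $\gamma$ is \emph{admissible} if $a\ge0$ and $a\,w(a)\le1$.
\end{definition}

The choice $a=0$ is always admissible and uses no information on the initial expansion. If $\theta(a)>0$, one may translate the parameter so that $a\,w(a)=1$.

\begin{lemma}\label{lem:concave}
Let $u$ be a positive solution of $u''+qu=0$ on an interval $I$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $I=[a,b)$ with an admissible parameter, or if $I=(0,b)$, then $\lam w(\lam)\le1$ on $I$.
\item If $I$ is unbounded above, then $w\ge0$ on $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case of (a), $u-\lam u'$ is nonnegative at $a$ and has derivative $\lam qu\ge0$. In the second, concavity gives $0<u(s)\le u(\lam)+(s-\lam)u'(\lam)$, and we let $s\to0$. Letting $s\to\infty$ in the same inequality proves (b).
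\end{proof}

\begin{definition}[Flux data]\label{def:data}
\emph{Flux data} consist of a partition $0<\lam_0<\dots<\lam_n$ and numbers $L_1,\dots,L_n\ge0$. With $\ell_i:=\lam_i-\lam_{i-1}$, their \emph{flux form} on $\R^{n+1}$ is
$$
Q(x):=\frac{x_0^2}{\lam_0}+\sum_{i=1}^n\frac{x_{i-1}^2+x_i^2-2x_{i-1}x_i\cosh L_i}{\ell_i}.
$$
The data are \emph{subcritical} if $Q$ is positive definite, and \emph{focusing} otherwise. A partition is \emph{focusing for $q$} if the data with $L_i=\int_{\lam_{i-1}}^{\lam_i}\sqrt q\,\dd\lam$ are focusing.
\end{definition}

These notions are invariant under rescaling of $\lam$. Replacing each $x_i$ by $|x_i|$ does not increase $Q$, so focusing data remain focusing when the $L_i$ are increased. Lower bounds on the fluxes therefore suffice in applications. The next lemma decides positivity in $n$ steps.

\begin{lemma}\label{lem:rec}
Put $w_0:=1/\lam_0$ and, as long as $w_{i-1}>0$,
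\begin{equation}\label{eq:rec}
w_i:=\frac1{\ell_i}\Big(1-\frac{\cosh^2L_i}{1+\ell_iw_{i-1}}\Big).
\end{equation}
The data are subcritical if and only if $w_1,\dots,w_n$ are all positive. In particular, a partition $c<d$ is focusing if and only if \eqref{eq:one} holds.
\end{lemma}
\begin{proof}
Completing the square gives
$$
w_{i-1}x_{i-1}^2+\frac{x_{i-1}^2+x_i^2-2x_{i-1}x_i\cosh L_i}{\ell_i}
=\frac{1+\ell_iw_{i-1}}{\ell_i}\Big(x_{i-1}-\frac{x_i\cosh L_i}{1+\ell_iw_{i-1}}\Big)^2+w_ix_i^2 .
$$
If all $w_i$ are positive, this writes $Q$ as a positive combination of $n+1$ independent squares. Otherwise let $j$ be the first index with $w_j\le0$. Take $x_i=1$ for $i\ge j$, and choose $x_{j-1},\dots,x_0$ so that the first $j$ squares vanish. Then $Q(x)=w_j+\sum_{i>j}(2-2\cosh L_i)/\ell_i\le0$. For the last statement, note that $1+\ell_1w_0=d/c$.
\end{proof}

\section{The flux route to conjugacy}

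\begin{lemma}\label{lem:identity}
Let $u>0$ solve $u''+qu=0$ on $[\lam_0,\lam_n]$, let $L_i$ be the fluxes of $q$, and put $\Phi(\lam):=\int_{\lam_0}^\lam\sqrt q$. Given $x\in\R^{n+1}$, let $P$ be affine on each $[\lam_{i-1},\lam_i]$ with $P(\lam_i)=x_ie^{\Phi(\lam_i)}$, and put $\xi:=e^{-\Phi}P$. Then
\begin{equation}\label{eq:identity}
Q(x)=\Big(\frac1{\lam_0}-w(\lam_0)\Big)x_0^2+w(\lam_n)\,x_n^2+\int_{\lam_0}^{\lam_n}(\xi'-w\xi)^2\,\dd\lam .
\end{equation}
\end{lemma}
\begin{proof}
Put $R:=e^{-\Phi}\xi$, so that $P'R'=\xi'^2-q\xi^2$. Write $\Delta_i$ for the increment over $[\lam_{i-1},\lam_i]$. Since $P'$ is constant there and $\xi(\lam_i)=x_i$,
\begin{equation}\label{eq:window}
\int_{\lam_{i-1}}^{\lam_i}(\xi'^2-q\xi^2)\,\dd\lam=\frac{\Delta_iP\,\Delta_iR}{\ell_i}=\frac{x_{i-1}^2+x_i^2-2x_{i-1}x_i\cosh L_i}{\ell_i}.
\end{equation}
On the other hand, \eqref{eq:ric} gives the classical identity $\xi'^2-q\xi^2=(w\xi^2)'+(\xi'-w\xi)^2$. Summing over $i$ yields \eqref{eq:identity}.
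\end{proof}

\begin{theorem}\label{thm:focus}
Let $u>0$ solve $u''+qu=0$ on $[\lam_0,\lam_n]$, with $\lam_0w(\lam_0)\le1$. If the partition is focusing for $q$, then either $w(\lam_n)<0$, or $w(\lam_n)=0$ and $w'(\lam_n)<0$. In particular, $u$ does not extend to a positive solution on $[\lam_0,\infty)$.
\end{theorem}
\begin{proof}
Choose $x\ne0$ with $Q(x)\le0$, and suppose that $w(\lam_n)\ge0$. The three terms in \eqref{eq:identity} are then nonnegative, so they all vanish. The vanishing of the integral makes $\xi$ a nonzero multiple of $u$. Hence $x_0,x_n\neq0$, which gives $w(\lam_0)=1/\lam_0$ and $w(\lam_n)=0$.

The function $ue^\Phi$ is $C^1$ and is a multiple of $P$, so it is affine. Its derivative $ue^\Phi(w+\sqrt q)$ is positive at $\lam_0$, and therefore also at $\lam_n$. Thus $q(\lam_n)>0$ and $w'(\lam_n)<0$. The last claim follows from Lemma \ref{lem:concave}(b).
\end{proof}

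In particular, the expansion of an initially expanding generator reaches zero no later than $\lam_n$. The theorem has the following converse.

\begin{theorem}\label{thm:converse}
Let $u>0$ solve $u''+qu=0$ on $[a,d]$, where $a>0$, $a\,w(a)=1$ and $w(d)<0$. Then every sufficiently fine partition $a=\lam_0<\dots<\lam_n=d$ is focusing for $q$.
\end{theorem}
\begin{proof}
Take $x_i=u(\lam_i)$. The second equality in \eqref{eq:window} gives
$$
Q(x)=u(a)u'(a)+\sum_{i=1}^n\frac{\Delta_i(ue^\Phi)\,\Delta_i(ue^{-\Phi})}{\ell_i}.
$$
The functions $ue^{\pm\Phi}$ are $C^1$. As the mesh tends to zero, the sum therefore tends to $\int_a^d(u'^2-qu^2)=[uu']_a^d$. Hence $Q(x)\to u(d)u'(d)<0$.
\end{proof}

\begin{corollary}\label{cor:iff}
Let $\gamma:[a,\infty)\to M$ be a future complete null normal geodesic with $f\ge0$ and $\theta(a)>0$, parametrized so that $a\theta(a)=m$. Then $\gamma$ has a focal point if and only if some partition, lying before any focal point, is focusing for $f/m$.
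\end{corollary}
\begin{proof}
A focusing partition produces a focal point by Lemma \ref{lem:concave}(a) and Theorem \ref{thm:focus}. If $u$ has a zero, then $u'<0$ somewhere before its first zero, and Theorem \ref{thm:converse} applies.
\end{proof}

\begin{remark}\label{rem:HW}
For a single interval $[c,d]$ of length $\ell$ and flux $L$, the integral in \eqref{eq:identity} is a nonnegative quadratic form in $(x_0,x_1)$. Its determinant gives
$$
\cosh^2L\le\big(1+\ell w(c)\big)\big(1-\ell w(d)\big).
$$
If $w(c)w(d)>0$, the maximum of the right side over $\ell$ is $(w(c)+w(d))^2/(4w(c)w(d))$. Hence $2L\le|\log(\theta(c)/\theta(d))|$, which is the field excursion bound of \cite{HW}. That bound alone places no limit on the flux of an escaping ray, since $\theta(d)$ can be arbitrarily small.
\end{remark}

\subsection{Flux repeated on many scales}
Near a self-similar singularity the same flux recurs on geometrically spaced intervals. In this case the threshold is explicit.

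\begin{proposition}\label{prop:geom}
Let $\lam_i=e^{2i\tau}\lam_0$ with $\tau>0$, and let $L_1=\dots=L_n=L$. Let $\alpha\in(0,\frac\pi{n+2})$ be the solution of $\tan(n\alpha/2)\tan\alpha=\tanh\tau$. The data are focusing if and only if $\cosh L\cos\alpha\ge\cosh\tau$.
\end{proposition}
\begin{proof}
The left side of the equation for $\alpha$ increases from $0$ to $1$ on the given interval, so $\alpha$ is well defined. With $x_i=\sqrt{\lam_i}\,y_i$ we have
$$
2\sinh\tau\;Q=e^\tau(y_0^2+y_n^2)+2\cosh\tau\sum_{i=1}^{n-1}y_i^2-2\cosh L\sum_{i=1}^ny_{i-1}y_i .
$$
Suppose that $\cosh L\cos\alpha=\cosh\tau$. The positive numbers $c_i=\cos((i-n/2)\alpha)$ satisfy
$$
2c_i\cosh\tau=(c_{i-1}+c_{i+1})\cosh L,\qquad e^\tau c_0=c_1\cosh L,\qquad e^\tau c_n=c_{n-1}\cosh L .
$$
Substituting $y_i=c_iz_i$ therefore turns the form into $\cosh L\sum_i c_{i-1}c_i(z_i-z_{i-1})^2$. This is semidefinite and degenerate, so the data are focusing for this $L$ and all larger ones. For smaller $L$ the form is a strict convex combination of this one and its positive definite diagonal part.
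\end{proof}

As $n\to\infty$ the threshold per interval decreases from $\arcosh e^\tau$ to $\tau$. The limit is the flux of the potential $1/(4\lam^2)$, the borderline case of Kneser's oscillation theorem \cite[Chapter XI]{Hartman}.

\subsection{Dropping the energy condition}\label{sec:nonec}
Let $\kappa\ge0$ be continuous on $[0,\infty)$. The equation $\rho''=\kappa\rho$ has a positive nonincreasing solution there \cite[Chapter XI, Section 6]{Hartman}. Put $s(\lam):=\int_0^\lam\rho^{-2}$.

\begin{proposition}\label{prop:nonec}
Let $q\ge-\kappa$ be continuous, and suppose that $u''+qu=0$ has a positive solution on $[0,\infty)$. For any $0<\lam_0<\dots<\lam_n$, the data with points $s(\lam_i)$ and fluxes $\int_{\lam_{i-1}}^{\lam_i}\sqrt{q+\kappa}\,\dd\lam$ are subcritical.
\end{proposition}
\begin{proof}
Since $\rho$ is bounded, $s$ ranges over $[0,\infty)$. The Liouville transform $y:=u/\rho$ is positive, and satisfies $y_s=u'\rho-u\rho'$ and $y_{ss}+\rho^4(q+\kappa)y=0$. Moreover $\rho^2\sqrt{q+\kappa}\,\dd s=\sqrt{q+\kappa}\,\dd\lam$. Apply Lemma \ref{lem:concave}(a) and Theorem \ref{thm:focus} to $y$.
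\end{proof}

For example, if only $f\ge-m\beta^2$ is known, with $\beta>0$, then \eqref{eq:one} is replaced by
$$
\int_c^d\sqrt{\frac fm+\beta^2}\,\dd\lam\ \ge\ \arcosh\sqrt{\frac{e^{2\beta d}-1}{e^{2\beta c}-1}} .
$$

\section{Subcritical data and absence of focusing}

We now show that all subcritical data are compatible with an expansion that stays positive.

\begin{proposition}\label{prop:real}
For any subcritical data there is a smooth $p\ge0$, compactly supported in $(\lam_0,\lam_n)$, with $\int_{\lam_{i-1}}^{\lam_i}p\,\dd\lam=L_i$ for all $i$, such that the solution of
$$
r''+p^2r=0,\qquad r(0)=0,\quad r'(0)=1,
$$
has $r'>0$ on $[0,\infty)$.
\end{proposition}
\begin{proof}
Let $w_i>0$ be given by \eqref{eq:rec}, and put $y_i:=(1+\ell_iw_{i-1})/\cosh L_i$. On $[\lam_{i-1},\lam_i]$ let $P$ and $R$ be the positive affine functions with
$$
P(\lam_{i-1})=R(\lam_{i-1})=1,\qquad P(\lam_i)=y_ie^{L_i},\qquad R(\lam_i)=y_ie^{-L_i},
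$$
and define
$$
w:=\frac12\Big(\frac{P'}P+\frac{R'}R\Big),\qquad p:=\frac12\Big(\frac{P'}P-\frac{R'}R\Big)=\frac{y_i\sinh L_i}{\ell_iPR}\ge0 .
$$
Then $w'=-w^2-p^2$, and the integral of $p$ over the interval is $\frac12\log(P/R)(\lam_i)=L_i$. At the endpoints,
$$
w(\lam_{i-1})=\frac{y_i\cosh L_i-1}{\ell_i}=w_{i-1},\qquad w(\lam_i)=\frac1{\ell_i}\Big(1-\frac{\cosh L_i}{y_i}\Big)=w_i .
$$
On $(0,\lam_0)$ put $p=0$ and $w=1/\lam$. The resulting $w$ is continuous and nonincreasing on $(0,\lam_n]$, with $w(\lam_n)>0$. It equals $r'/r$ for the solution $r$ belonging to this piecewise smooth $p$. Hence $r'>0$ on $[0,\lam_n]$.

Finally, multiply $p$ by cutoffs vanishing near the points $\lam_i$, and rescale on each interval to restore its integral. This changes $p^2$ by an arbitrarily small amount in $L^1$. By Gr\"onwall's inequality, $r'>0$ persists on $[0,\lam_n]$. Beyond $\lam_n$ we put $p=0$, so that $r'$ is constant.
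\end{proof}

On each interval the extremal profile has $r^2$ proportional to $PR$, and phase $\frac12\log(P/R)$. This is the form of Roberts' scalar field solution \cite{Roberts} along its light cones.

\section{Achronal boundaries and failure of global visibility}

We use the following consequences of asymptotic flatness. The spacetime $M$ is an open subset of a spacetime $(\tilde M,\tilde g)$. Its boundary in $\tilde M$ is a smooth null hypersurface $\scri$, with $M$ lying locally on its past side. On $M$ we have $\tilde g=\Xi^2g$, where $\Xi$ is smooth on $\tilde M$, positive on $M$ and zero on $\scri$. Singular points do not belong to $\tilde M$. All futures and closures are taken in $\tilde M$.

\begin{definition}[Global visibility]
As in \cite{KSJ}, a singular boundary set $S$ is represented by a family $\{S_\varepsilon\}_{0<\varepsilon\le\varepsilon_0}$ of compact spacelike codimension $2$ submanifolds of $M$ converging to it. We need only that $S_\varepsilon$ leaves every compact subset of $\tilde M$ as $\varepsilon\to0$. The set $S$ is \emph{globally visible} if $J^+(S_\varepsilon)$ meets $\scri$ for a sequence $\varepsilon\to0$.
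\end{definition}

We say that $A\subset M$ \emph{avoids $i^0$} if every generator of $\scri$ contains a point outside $\overline{J^+(A)}$. This means that $A$ is not seen at arbitrarily early retarded times. Conditions of this kind are standard \cite{CDGH}, and one is used implicitly in \cite[Lemma 6.4]{KSJ}, where an infimum of retarded times is taken to be finite. The next lemma is a routine application of the theory of achronal boundaries.

\begin{lemma}\label{lem:ray}
Let $A\subset M$ be closed in $\tilde M$ and avoid $i^0$, and suppose that $J^+(A)$ meets $\scri$. Then $\partial I^+(A)$ contains a future complete null geodesic of $M$ which ends on $\scri$, and which either starts on $A$ or is past inextendible. If $J^+(A)$ is closed, it can be chosen to start on $A$.
\end{lemma}
\begin{proof}
Let $\eta$ be a generator of $\scri$ meeting $J^+(A)$. It is connected and also meets the complement of $\overline{J^+(A)}=\overline{I^+(A)}$, so it contains a point $x\in\partial I^+(A)$. By \cite[Theorem 8.1.3]{Wald}, $x$ is the future endpoint of a null $\tilde g$-geodesic $\gamma\subset\partial I^+(A)$ which starts on $A$ or is past inextendible. If $J^+(A)$ is closed, then $x\in J^+(A)\setminus I^+(A)$, and any causal curve from $A$ to $x$ is such a geodesic.

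If $\gamma$ were tangent to $\scri$ at $x$, it would be the whole part of $\eta$ to the past of $x$. Since $\overline{I^+(A)}$ contains the causal future of each of its points, it would then contain $\eta$, which is excluded. So $\gamma$ is transversal at $x$. A future-directed null geodesic cannot enter $M$ through $\scri$, so $\gamma\setminus\{x\}\subset M$. The affine parameters of $g$ and $\tilde g$ are related by $\dd\lam=\Xi^{-2}\dd\tilde\lam$. As $\Xi$ is smooth and vanishes at $x$, $\lam$ is unbounded.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(M,g)$ satisfy the NEC.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Fix $\varepsilon$ such that $S_\varepsilon$ avoids $i^0$ and $J^+(S_\varepsilon)$ is closed. Suppose that every null geodesic normal to $S_\varepsilon$ which reaches $\scri$ either starts with $\theta<0$, or has a partition that is focusing for $f/m$, in some admissible parameter and before any focal point. Then $J^+(S_\varepsilon)\cap\scri=\emptyset$.
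\item Assume that $S_\varepsilon\subset J^+(S_{\varepsilon'})$ for $\varepsilon'<\varepsilon$, and that $W:=\bigcup_\varepsilon S_\varepsilon$ avoids $i^0$. Suppose that every past inextendible null geodesic in $\partial I^+(W)$ which reaches $\scri$ has a partition that is focusing for $\Ric(k,k)/m$, in some affine parameter whose range contains $(0,\infty)$. Then $J^+(W)\cap\scri=\emptyset$.
\end{enumerate}
If \textup{(a)} applies for all small $\varepsilon$, or if \textup{(b)} applies, then $S$ is not globally visible. In \textup{(a)}, one interval satisfying \eqref{eq:one} on each geodesic is sufficient.
\end{theorem}
\begin{proof}
(a) Suppose that $J^+(S_\varepsilon)$ meets $\scri$. Lemma \ref{lem:ray} gives a future complete null geodesic from $S_\varepsilon$ to $\scri$ which never enters $I^+(S_\varepsilon)$. Such a geodesic is normal to $S_\varepsilon$ and has no focal point \cite[Chapter 10, Theorem 51]{ONeill}. Thus $u>0$ on $[a,\infty)$. Lemma \ref{lem:concave}(b) excludes $\theta(a)<0$. Lemma \ref{lem:concave}(a) and Theorem \ref{thm:focus} exclude a focusing partition. This is a contradiction.

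(b) Suppose that $J^+(W)$ meets $\scri$. Choose $\varepsilon_j\downarrow0$ and put $A:=\bigcup_jS_{\varepsilon_j}$. This set is closed, and it has the same causal and chronological futures as $W$. Let $\gamma$ be given by Lemma \ref{lem:ray}, with endpoint $x\in\scri$. If $\gamma$ starts on $S_{\varepsilon_j}$, prolong it to the past by causal curves to $S_{\varepsilon_{j+1}}$, then to $S_{\varepsilon_{j+2}}$, and so on. The resulting curve is past inextendible and lies in $J^+(A)$. It misses $I^+(A)$, because $x\notin I^+(A)$. It therefore lies in the achronal set $\partial I^+(A)$, and is an unbroken null geodesic. In either case we have an achronal, past inextendible, future complete null geodesic of $M$ in $\partial I^+(W)$.

This geodesic has no conjugate points. Parametrize it as in the hypothesis. For each $a>0$, the light cone of $\gamma(a)$ gives a positive solution of \eqref{eq:ode} on $(a,\infty)$, with $f\ge\Ric(k,k)$. By Sturm comparison, $y''+\Ric(k,k)\,y/m=0$ is disconjugate on each $(a,\infty)$, and hence on $(0,\infty)$. A disconjugate equation on an open interval has a positive solution \cite[Chapter XI, Section 6]{Hartman}. Lemma \ref{lem:concave}(a) and Theorem \ref{thm:focus} again exclude a focusing partition.
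\end{proof}

\begin{remark}
Part (b) assumes no closedness of causal futures. On a ray issuing from the singularity, one takes for $\lam$ the affine distance from it. Part (a) holds without the NEC, with the same proof, if the alternative $\theta<0$ is omitted and the flux data are those of Proposition \ref{prop:nonec}.
\end{remark}

\section{Sharpness in the collapse of null dust}

We show that no subcritical data can be added to the hypothesis of Theorem \ref{thm:main}. The examples are Vaidya metrics
\begin{equation}\label{eq:vaidya}
g=-F\,\dd v^2+2\,\dd v\,\dd r+r^2g_{\mathbb S^m},\qquad F=1-\frac{\mu(v)}{r^{m-1}},
\end{equation}
on $M=\{v>0,\ r>0\}\times\mathbb S^m$, whose self-similar naked singularities are well known \cite{HWE,GD}. They satisfy $\Ric=\frac m2r^{-m}\mu_v\,\dd v^2$. If $\mu$ is nondecreasing, they describe ingoing null dust obeying the dominant energy condition. The Kretschmann scalar is a positive multiple of $\mu^2/r^{2m+2}$. We first recover the mass function from the area radius on one light cone.

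\begin{lemma}\label{lem:vaidya}
Let $r_*$ be smooth on $(0,\infty)$, with $r_*'>0\ge r_*''$. Assume that $r_*=\sqrt\lam$ near $0$ and that $r_*$ is affine for large $\lam$. Put
$$
H:=(m-1)\int_0^\lam r_*^{m-2},\qquad v:=\int_0^\lam\frac{2r_*^{m-1}}H,\qquad \mu:=r_*^{m-1}-r_*'H .
$$
Then $\lam\mapsto v$ is a diffeomorphism of $(0,\infty)$. As a function of $v$, $\mu$ is positive, nondecreasing and eventually constant. The radial curves $\lam\mapsto(v(\lam),r_*(\lam))$ are affinely parametrized null geodesics of \eqref{eq:vaidya}, and the Kretschmann scalar diverges along them as $\lam\to0$.
\end{lemma}
\begin{proof}
Near $0$ one finds $v=2mr_*/(m-1)$ and $\mu=r_*^{m-1}/m$. In particular the Kretschmann scalar is a positive multiple of $r_*^{-4}$ there. We have $\mu'=-r_*''H\ge0$, which vanishes for large $\lam$. Also $v'>0$, and $v'/r_*'\to2$ as $\lam\to\infty$, so $v\to\infty$.

Along the curves, $F=r_*'H/r_*^{m-1}$. Hence $Fv'=2r_*'$, and they are null. Radial null curves are pregeodesics, and their parameter is affine if $v''+\frac12\partial_rF\,v'^2=0$. This holds because
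$$
\Big(\frac1{v'}\Big)'=\Big(\frac{H}{2r_*^{m-1}}\Big)'=\frac{(m-1)\mu}{2r_*^m}=\frac12\partial_rF .
$$
\end{proof}

\begin{theorem}\label{thm:dust}
For every $m\ge2$ and all subcritical data $(\lam_i,L_i)$ there is a globally hyperbolic null dust spacetime, Schwarzschild near $\scri$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It has a globally visible curvature singularity $S$, represented by spheres $S_\varepsilon$ that satisfy the causal assumptions in both parts of Theorem \ref{thm:main}.
\item The geodesics to be tested in that theorem are the generators of one outgoing cone issuing from $S$. With $\lam$ the affine distance from $S$, each has flux exactly $L_i$ over $[\lam_{i-1},\lam_i]$.
\item On these generators $f=\Ric(k,k)$, and $f/m=1/(4\lam^2)$ near $\lam=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $p$ from Proposition \ref{prop:real}. Let $0\le\chi\le1$ be smooth, with $\chi=1$ near $0$ and $\chi=0$ on $[1,\infty)$. For $0<\eta<\lam_0$ put $q:=p^2+\chi(\lam/\eta)/(4\lam^2)$, and let $r_*$ be the solution of $r_*''+qr_*=0$ equal to $\sqrt\lam$ near $0$. Riccati comparison gives $1/(2\lam)\le w\le1/\lam$ on $(0,\eta]$, where $w=r_*'/r_*$. Since $(1/w)'=1$ on $[\eta,\lam_0]$, we get $\lam_0\le1/w(\lam_0)\le\lam_0+\eta$. By continuous dependence on $w(\lam_0)$, we have $r_*'>0$ everywhere once $\eta$ is small.

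Apply Lemma \ref{lem:vaidya}, and let $S_\varepsilon$ be the sphere $\lam=\varepsilon$ on the resulting cone $r=r_*(\lam(v))$. Its shear vanishes by symmetry, so $f=\Ric(k,k)=mq$. The parameter $\lam$ is admissible for each $S_\varepsilon$ by Lemma \ref{lem:concave}(a). Future-directed causal curves satisfy $\dd v\ge0$ and $\dd r\le\frac12F\,\dd v$. Consequently
$$
J^+(S_\varepsilon)\cap M=\{v\ge v(\varepsilon),\ r\le r_*(\lam(v))\}.
$$
For large $v$ the metric is Schwarzschild, and we attach its standard conformal extension. Since $r_*\to\infty$, the cone is there a level set $\{\mathsf u=\mathsf u_0\}$ of the retarded time. Near $\scri$, each $J^+(S_\varepsilon)$ equals $\{\mathsf u\ge\mathsf u_0\}$. Thus $J^+(S_\varepsilon)$ is closed and meets $\scri$, the union of the spheres avoids $i^0$, and the boundary of its future is the cone. The spheres are nested, and their ingoing normal geodesics end at $r=0$. This proves (i)--(iii).

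It remains to check global hyperbolicity. The function $v-r$ has timelike gradient. On a causal diamond with past vertex $(v_1,r_1)$ and future vertex $(v_2,r_2)$ we have $v_1\le v\le v_2$ and
$$
\min\{r_2,\mu(v_1)^{1/(m-1)}\}\le r\le r_1+\tfrac12(v_2-v_1),
$$
because $F\le1$, and because $r$ cannot increase where $F\le0$. So $M$ is stably causal with relatively compact diamonds, and hence globally hyperbolic \cite{Minguzzi}.
\end{proof}

By (iii), the flux along the escaping generators from $S_\varepsilon$ tends to infinity as $\varepsilon\to0$, although $S$ is globally visible. Therefore no constant threshold obstructs visibility. The same examples attain the rate $\frac12\log(1/c)$ at which the right side of \eqref{eq:one} grows as $c\to0$.

\section{Application to the collapse of a scalar field}

We now work in $3+1$ dimensions, with $\Ric=\dd\phi\otimes\dd\phi$ and $\Box_g\phi=0$. Put $\psi:=\phi/\sqrt2$. Then $q\ge(k\psi)^2$, with equality on radial rays in spherical symmetry. The following consequence needs no symmetry.

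\begin{corollary}\label{cor:scalar}
Let $\gamma$ be a future complete null normal geodesic without focal points, with an admissible parameter. For every partition, the data $L_i=\int_{\lam_{i-1}}^{\lam_i}|k\psi|\,\dd\lam$ are subcritical, and so are the data $L_i=|\psi(\lam_i)-\psi(\lam_{i-1})|$. In particular,
\begin{equation}\label{eq:scalar}
|\phi(d)-\phi(c)|\le\int_c^d|k\phi|\,\dd\lam<\sqrt2\,\arcosh\sqrt{\frac dc}.
\end{equation}
\end{corollary}
\begin{proof}
The fluxes of $q$ are subcritical by Lemma \ref{lem:concave}(a) and Theorem \ref{thm:focus}, and they dominate the given numbers.
\end{proof}

Thus finitely many values of $\phi$ on each generator can certify that a singularity is hidden. The rest of this section shows that these restrictions are optimal for naked singularities of the model.

In spherical symmetry write $g=-\Omega^2\dd U\,\dd V+r^2g_{\mathbb S^2}$, and define the Hawking mass $\varpi$ by $1-2\varpi/r=-4\Omega^{-2}\partial_Ur\,\partial_Vr$. In the \emph{regular region} $\partial_Ur<0<\partial_Vr$, put
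$$
\lam:=-r\,\partial_Ur,\qquad \Gamma:=\frac{\Omega^2}{4\,\partial_Vr},\qquad\text{so that}\qquad r-2\varpi=\frac\lam\Gamma .
$$
The field equations \cite{Ch93} give
\begin{gather}
\partial_V\lam=\Gamma\,\partial_Vr,\qquad \partial_V\log\Gamma=\frac{r(\partial_V\psi)^2}{\partial_Vr},\label{eq:V}\\
\partial_U\log\partial_Vr=\frac{\lam-r\Gamma}{r^2},\label{eq:U}\\
\partial_V(r\,\partial_U\psi)=\frac\lam r\,\partial_V\psi,\qquad \partial_U(r\,\partial_V\psi)=-\partial_Vr\,\partial_U\psi,\label{eq:wave}\\
\partial_U\varpi=\Big(1-\frac{2\varpi}r\Big)\frac{(r\,\partial_U\psi)^2}{2\,\partial_Ur},\qquad
\partial_V\varpi=\Big(1-\frac{2\varpi}r\Big)\frac{(r\,\partial_V\psi)^2}{2\,\partial_Vr}.\label{eq:mass}
\end{gather}
Since $\partial_V\lam=\Omega^2/4$, the function $\lam$ is an affine parameter on each outgoing ray, and it vanishes at a regular centre. On an initial outgoing cone one may prescribe $\psi$ freely as a function of $r$, and \eqref{eq:V} shows that $2\varpi<r$ there.

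We use two known results.
\begin{enumerate}[leftmargin=2.5em]
\item[(C)] \emph{Self-similar naked singularities} (\cite{Ch94}; for the double null form see \cite[Section 1.1 and Appendix A]{Singh} and \cite{SZ}). For $0<\mathsf k^2<1/3$ there is a solution on $\{-1\le U<0\}$ with $\partial_Ur<0<\partial_Vr$, whose centre is regular for $U<0$ and ends at a singular point $\mathcal O$. It is smooth off the past light cone $\{V=0\}$ of $\mathcal O$, across which $g$ and $\phi$ have H\"older continuous first derivatives. For fixed $V>0$, as $U\to0$, the radius $r$ has a positive limit and $2\varpi/r\to\mathsf k^2/(1+\mathsf k^2)<1/4$.
\item[(E)] \emph{Extension principle} \cite{Ch93,Dafermos}. The smooth characteristic problem is locally uniquely solvable. A solution on a compact characteristic rectangle minus its future vertex extends smoothly to the vertex if it lies in the regular region and $r$ has a positive lower bound.
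\end{enumerate}

\begin{definition}
A solution on $\{U_0\le U<0\}$ is \emph{globally naked} if it satisfies the following conditions. It arises from data on a complete outgoing cone $\{U=U_0\}$, with $\phi$ constant for large $r$. Near $\mathcal O$ it agrees with a solution from (C), up to scaling and a constant shift of $\phi$. Finally, $\partial_Vr>0$ everywhere, and $\inf_Ur(U,V)\to\infty$ as $V\to\infty$.
\end{definition}

As in \cite{Ch94}, the singularity is then not preceded by trapped spheres, and its future light cone expands to infinity. The next lemma is the usual argument for the far region.

\begin{lemma}\label{lem:far}
Consider smooth data on $\{V=V_1,\ U_0\le U<0\}$ and $\{U=U_0,\ V\ge V_1\}$, lying in the regular region and with $0\le\varpi\le E$. Suppose that $r\ge4E>0$ on the first piece and that $r\to\infty$ on the second. Then the solution exists on $[U_0,0)\times[V_1,\infty)$, lies in the regular region, and satisfies
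$$
0\le\varpi\le E,\qquad 0\le r(U_0,V)-r(U,V)\le2\,r(U_0,V_1).
$$
\end{lemma}
\begin{proof}
As long as the solution stays in the regular region, \eqref{eq:mass} gives $0\le\varpi\le E$, and $r\ge4E$. Hence $1-2\varpi/r\ge1/2$, so neither $\partial_Ur$ nor $\partial_Vr$ can reach zero. Existence follows from (E). By \eqref{eq:V},
$$
\partial_V\log|\partial_Ur|=\Big(\frac1{r-2\varpi}-\frac1r\Big)\partial_Vr\le\partial_V\log\Big(1-\frac{2E}r\Big).
$$
Thus $|\partial_Ur(U,V)|\le2|\partial_Ur(U,V_1)|$, and we integrate in $U$.
\end{proof}

\begin{theorem}\label{thm:scalar}
Let $\psi_*$ be smooth, with $\psi_*'$ compactly supported in $(0,\infty)$. Suppose that the solution of $r_*''+\psi_*'^2r_*=0$, $r_*(0)=0$, $r_*'(0)=1$, has $r_*'>0$ on $[0,\infty)$. For all $T>1$ and $\delta>0$ there is a globally naked solution such that every outgoing ray from the centre satisfies
$$
\Big|\frac{\dd\psi}{\dd\lam}-\psi_*'(\lam)\Big|\le\delta\qquad\text{for } 1/T\le\lam\le T,
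$$
in a suitable affine parameter vanishing at the centre. The estimate passes to the limit $U\to0$, that is, to the future light cone of the singularity.
\end{theorem}
\begin{proof}
\emph{Step 1: a small naked singularity.} Take a solution from (C), fix $V_1>0$, and put $E:=\frac14\lim_{U\to0}r(U,V_1)$. For $U_0$ close to $0$ we have $\varpi(U_0,V_1)<E$. On $\{U=U_0\}$, cut off $\partial_r\psi$ smoothly in a shell just outside $V_1$. If the shell is thin, the mass stays below $E$. Lemma \ref{lem:far} then gives a globally naked solution. By scaling and shifting it we obtain, for every $\eta>0$, a globally naked solution with
\begin{equation}\label{eq:small}
0\le\varpi\le\eta,\qquad r(U_0,V)-r(U,V)\le\eta,\qquad \psi=\psi_*(0)\ \text{ on }\{U=U_0,\ r\ge\eta\}.
\end{equation}

\emph{Step 2: the new data.} Fix $0<a<1/T$ with $\psi_*$ constant on $[0,2a]$, and $T_1>T$ with $\psi_*$ constant on $[T_1,\infty)$. Put $b_0:=r_*(T_1)$ and $b:=3b_0$. In what follows $\eta$ is small, and implied constants depend only on $\psi_*$, $a$ and $b$.

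Normalize $V=r$ on $\{U=U_0,\ r\ge a\}$, and $\partial_Ur=-1$ on $\{V=a\}$. By \eqref{eq:small} the range of $U$, which we still write as $[U_0,0)$, has length at most $\eta$. For $V\ge a$ define
$$
\lam^\circ:=r_*^{-1}(V),\qquad \Gamma^\circ:=\frac{\dd\lam^\circ}{\dd V},\qquad \psi^\circ:=\psi_*(\lam^\circ).
$$
These functions solve \eqref{eq:V} with $r=V$, $\lam^\circ(a)=a$ and $\Gamma^\circ(a)=1$. Keep the solution in $\{V\le a\}$, and replace the data on $\{U=U_0,\ V\ge a\}$ by $\psi=\psi^\circ$. The old and new data agree near $V=a$.

On $\{V=a\}$ we have $\lam=r=a+O(\eta)$ and $\Gamma=r/(r-2\varpi)=1+O(\eta)$. Moreover \eqref{eq:mass} gives $\int(r\,\partial_U\psi)^2\,\dd U\le4\eta$ there. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ingoing}
\int_{U_0}^0|r\,\partial_U\psi|(U,a)\,\dd U\le2\eta .
\end{equation}

\emph{Step 3: the region $a\le V\le b$.} Let $K:=1+\max_{[a,b]}|V\partial_V\psi^\circ|$. Suppose that on a rectangle $[U_0,U_*]\times[a,V_*]$, with $U_*<0$ and $V_*\le b$, the solution exists and satisfies
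\begin{equation}\label{eq:boot}
\tfrac12\le\partial_Vr\le2,\qquad |r\,\partial_V\psi|\le K .
\end{equation}
Then $a/2\le r\le2b$, and \eqref{eq:V} bounds $\Gamma$ and $\lam$ above and below by positive constants. Integrating \eqref{eq:U} in $U$ gives $\partial_Vr=1+O(\eta)$, and hence $r=V+O(\eta)$. The first equation in \eqref{eq:wave} gives
\begin{equation}\label{eq:dom}
|r\,\partial_U\psi|(U,V)\le|r\,\partial_U\psi|(U,a)+O(1).
\end{equation}
By \eqref{eq:ingoing}, $\int|\partial_U\psi|\,\dd U=O(\eta)$ on each ingoing segment. The second equation in \eqref{eq:wave} now gives $r\,\partial_V\psi=V\partial_V\psi^\circ+O(\eta)$.

For small $\eta$ these estimates strictly improve \eqref{eq:boot}. By (E) and continuity, the solution exists and satisfies them on all of $[U_0,0)\times[a,b]$. Inserting them in \eqref{eq:V} yields $\Gamma=\Gamma^\circ+O(\eta)$ and $\lam=\lam^\circ+O(\eta)$. Therefore
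$$
\frac{\dd\psi}{\dd\lam}=\frac{\partial_V\psi}{\Gamma\,\partial_Vr}=\psi_*'(\lam^\circ)+O(\eta)=\psi_*'(\lam)+O(\eta).
$$
On each ray the range of $\lam$ contains $[1/T,T]$, so this is the required estimate.

By \eqref{eq:U}, \eqref{eq:wave} and \eqref{eq:dom}, the $U$-derivatives of $r$, $\partial_Vr$ and $r\,\partial_V\psi$ are dominated by one integrable function of $U$. These quantities thus converge uniformly on $[a,b]$ as $U\to0$. So do $\Gamma$ and $\lam$, by \eqref{eq:V} and the monotonicity of $\varpi(U,a)$. Hence the estimate passes to the limit.

\emph{Step 4: the far region.} On $\{U=U_0\}$ the mass is constant for $r\ge b_0$, so it is everywhere less than $b_0/2$. By \eqref{eq:mass} we have $0\le\varpi\le b_0/2$ on $\{V=b\}$, where also $r=3b_0+O(\eta)\ge2b_0$. Lemma \ref{lem:far} applies with $V_1=b$ and $E=b_0/2$, and shows that the solution is globally naked.
\end{proof}

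\begin{corollary}
For all subcritical data $(\lam_i,L_i)$ there is a globally naked solution in which
$$
|\phi(\lam_i)-\phi(\lam_{i-1})|>\sqrt2\,L_i,\qquad i=1,\dots,n,
$$
on every outgoing ray from the centre and on the future light cone of the singularity, in the affine parameters of Theorem \ref{thm:scalar}.
\end{corollary}
\begin{proof}
Positive definiteness is an open condition, so the data remain subcritical when every $L_i$ is slightly increased. Take $p$ from Proposition \ref{prop:real} for the increased data. Apply Theorem \ref{thm:scalar} with $\psi_*'=p$, with $T$ large and $\delta$ small.
\end{proof}

In particular, the right side of \eqref{eq:scalar} is optimal for every ratio $d/c$. The uniform bound $\sqrt2\,\pi$, stated in \cite[Section 7]{KSJ} for the scalar flux along rays from a globally naked singularity, does not hold. That flux can be arbitrarily large, and the amounts that can be placed on finitely many prescribed intervals are limited only by the positivity of $Q$.

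\end{document}
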